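# The best attainable accuracy of complex wave fields in the interacting 1d Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how well a classical wave field (c-field) can represent the degenerate 1d Bose gas with contact repulsion. Following Pietraszewicz and Deuar, accuracy means the simultaneous error in the density fluctuations and the energies. For a single momentum cutoff we derive the minimal error across the crossover from ideal gas to quasicondensate. It is of order $\tau_d^{1/2}$, where $\tau_d$ is the temperature in units of the degeneracy temperature. We then construct a c-field with three momentum bands and a shifted coupling whose error is of order $\tau_d^{2}$. The construction is independent of density and needs no correction of the observables. Within the Gross-Pitaevskii ensembles considered, the exponent 2 is optimal. In the ideal-gas limit, the boundary of 10% accuracy moves from $\tau_d\approx0.008$ to $\tau_d\approx0.126$.

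## I. Introduction

Classical wave fields are the usual tool for thermal Bose gases whose fluctuations are too strong for perturbation theory [1]. They need a high-energy cutoff, and their predictions depend on it. Since the cutoff can often be tuned to fit one observable, the real test is whether several are correct together.

Pietraszewicz and Deuar applied this test to the 1d gas by comparing numerical c-field ensembles with the exact Yang-Yang thermodynamics [2–5]. They found a nearly constant optimal cutoff in the thermal regime, and 10% accuracy up to $\tau_d\approx0.008$ at weak coupling. For the ideal gas they estimated the residual error as $1.46\sqrt{\tau_d}$ [3]. Fields with Bose-Einstein occupations [6,7] reduce the ideal-gas error, in the same measure, to order $\tau_d$. Higher orders have been reached by renormalizing each observable separately [8], but then the field no longer carries the density and energy of the gas by itself.

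Here we ask how small the error can be when every observable is read directly from the field. The answer depends on how much freedom is allowed:

| Freedom in the c-field | Best order of the error |
|---|---|
| One cutoff, even if retuned for each state | $\tau_d^{1/2}$ |
| Any fixed set of modes, or any attenuating filter | $\tau_d$ |
| Any fixed mode energies | $\tau_d^{3/2}$ |
| Any fixed mode energies and a shifted coupling | $\tau_d^{2}$ |

Each order is attained explicitly in the interacting gas, and each is shown to be optimal in its class.

The method is to integrate out the short-wavelength and nonzero Matsubara modes, as in Refs. [8,9], and to tune the regulator so that its leading errors cancel, as in Symanzik's lattice improvement [10]. Long-wavelength modes are treated nonperturbatively. The other modes are expanded in diagrams, and the order of every diagram is counted. The results are therefore asymptotic expansions in the usual sense of field theory, without mathematically rigorous remainder bounds. No simulations are used.

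Sec. II describes the system and Sec. III the observables. Sec. IV gives the formula from which the results in Sec. V follow. Nonuniform gases and earlier work are discussed in Sec. VI, and Sec. VII concludes. The appendices contain the technical derivations and a check against the Yang-Yang equation.

## II. Description of the system

We set $\hbar=m=k_BT=1$ and write $x_k=k^2/2$. Wavenumbers are then in units of $\sqrt{mk_BT}/\hbar$, and the coupling $g$ is in units of $\hbar\sqrt{k_BT/m}$. The gas is uniform, grand canonical, and in the thermodynamic limit.

### A. Classical wave fields

We consider fields $\Psi(z)$ with plane-wave amplitudes $\alpha_k$ and probability weight

$$
\exp\Big[-\sum_k\omega_k|\alpha_k|^2+\int\! dz\,\Big(\mu_c|\Psi|^2-\frac{g_c}{2}|\Psi|^4\Big)\Big],\qquad \omega_k=\frac{x_k}{P(k)} .\tag{1}
$$

The *profile* $P\ge0$ is even, bounded, piecewise smooth and compactly supported. It equals 1 on some interval $|k|<k_0$. Modes with $P=0$ are left out.

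The coupling is $g_c=g+yg^2$. Both $P$ and the constant $y$ are independent of density and of $g$. The chemical potential $\mu_c$ is set to give the required density $n$.

The standard c-field has $y=0$, with $P=1$ for $|k|<k_c=\sqrt{2\pi}f_c$ and $P=0$ beyond.

### B. Interacting 1d gas

The state of the gas is specified by $\gamma=g/n$ and $\tau_d=1/(2\pi n^2)$. It is convenient to use instead

$$
\lambda=\frac1n=\sqrt{2\pi\tau_d},\qquad \eta=gn^3=\frac{\gamma}{(2\pi\tau_d)^2}.\tag{2}
$$

We take $\lambda\to0$ at fixed $\eta$, so that $g=O(\lambda^3)$ and $\mu=O(\lambda^2)$. As $\eta$ grows, the gas passes from the degenerate regime through the soliton region into the thermal quasicondensate.

Under $z\to z/\lambda$ and $\Psi\to\Psi/\sqrt\lambda$, the long-wavelength weight becomes independent of $\lambda$. Its transfer operator is the planar oscillator $-\frac12\nabla^2-\mu r^2+\frac g2r^4$, whose ground state energy is minus the pressure [11]. The correlation length is thus $O(1/\lambda)$, and the free energy density is

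$$
F=F_0+\lambda\Phi(\eta)+O(\lambda^2),\tag{3}
$$

with $F_0$ independent of $n$ and $g$. The ground state is simple and isolated, so $\Phi$ is analytic for $\eta>0$. First-order perturbation theory and the harmonic approximation give its limits,

$$
\Phi\simeq\tfrac12+\eta\quad(\eta\ll1),\qquad \Phi\simeq\tfrac12\eta+\sqrt\eta\quad(\eta\gg1).\tag{4}
$$

## III. Observables and accuracy indicator

The observables are the coarse-grained fluctuations $u_G$, the kinetic energy per particle $\varepsilon$, the local correlation $g_2=g^{(2)}(0)$, and the total energy per particle $\mathcal E_{\rm tot}=\varepsilon+\frac12gn\,g_2$. In the c-field they are plain averages,

$$
u_G=\frac{{\rm var}N}{\langle N\rangle},\qquad e\equiv n\varepsilon=\tfrac12\langle|\partial_z\Psi|^2\rangle,\qquad g_2=\frac{\langle|\Psi|^4\rangle}{n^2},\tag{5}
$$

where $N=\int|\Psi|^2dz$. The energies always use the physical mass and the physical $g$.

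Add $s$ times the kinetic energy to either Hamiltonian. Then, at $s=0$,

$$
\frac1{nu_G}=\partial_n^2F,\qquad e=\partial_sF,\qquad \tfrac12n^2g_2=\partial_gF.\tag{6}
$$

For the c-field the last derivative is taken with respect to $g_c$.

Let $\delta_\Omega=\Omega^{\rm cf}/\Omega^{\rm q}-1$ be the relative error of an observable at equal density. We use the indicator of Ref. [3] unchanged:

$$
RMS=\sqrt{\delta_{u_G}^2+\max\big[\delta_\varepsilon^2,\ \delta_{\mathcal E_{\rm tot}}^2\big]}.\tag{7}
$$

## IV. The difference between the two theories

To the order needed, the profile enters through the five numbers below. All integrals run over $0<k<\infty$.

| | c-field value | Quantum value | Role |
|---|---|---|---|
| $e_0$ | $\frac1\pi\int P\,dk$ | $\zeta(\frac32)/(2\sqrt{2\pi})=0.52109$ | leading kinetic energy density |
| $a$ | $\frac2\pi\int(P-1)k^{-2}dk$ | $a_q=\zeta(\frac12)/\sqrt{2\pi}=-0.58260$ | density offset |
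| $e_1$ | $\frac2\pi\int(P^2-1)k^{-2}dk$ | $a_q/2$ | response of $e$ to $\mu$ |
| $b$ | $\frac4\pi\int(P^2-1)k^{-4}dk$ | $b_q=\zeta(-\frac12)/\sqrt{2\pi}=-0.08293$ | response of $n$ to $\mu$ |
| $b'$ | equal to $b$ | $-2b_q$ | response to pair creation |

Let $\Delta$ denote the c-field value minus the quantum value. Appendix A shows that, at equal couplings,

$$
F^{\rm cf}(n)=F^{\rm q}(n-\Delta a)+g\,\Delta a\,(2n-\Delta a)-\Delta p_0-\tfrac12\Delta b\,M-\tfrac12\Delta b'\,G+R.\tag{8}
$$

Here $\Delta p_0$ is independent of $n$ and $g$. The quantities

$$
G=g^2n^2g_2,\qquad M=\mu^2-4g\mu n+4G\tag{9}
$$

are evaluated in the quantum gas and are $O(\lambda^4)$. The remainder is $R=c\,g^2n\ln n+O(\lambda^5)$, where the constant $c$ comes from jumps in $P$. The operations $n\partial_n$, $g\partial_g$ and $\partial_s$ do not increase its order.

The coefficients in (8) depend on $s$. Their derivatives at $s=0$ are

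$$
-\partial_s(\Delta p_0,\ \Delta a,\ \Delta b,\ \Delta b')=\big(\Delta e_0,\ \Delta e_1,\ e_2-\tfrac12b_q,\ e_2+b_q\big),\tag{10}
$$

with $e_2=\frac8\pi\int(P^3-1)k^{-4}dk$. Replacing $g$ by $g_c$ adds $yg^2\partial_gF=\frac12yG$ to (8), up to $O(\lambda^7)$.

For a general profile, (6) and (8) give

$$
\Delta e=\Delta e_0+O(\lambda^2),\qquad \delta_{u_G}=-\lambda\,\Delta a\,D(\eta)+O(\lambda^2),\tag{11}
$$

where $D=-n\,\partial_n^3F/\partial_n^2F$ is evaluated from the term $\lambda\Phi$ in (3). If $\Delta a=0$, they give the sharper forms

$$
\Delta F=-\Delta p_0-\tfrac12\Delta b\,M+\tfrac12(y-\Delta b')\,G+R,\tag{12}
$$

$$
\Delta e=\Delta e_0+\Delta e_1\,(\mu-2gn)+O(\lambda^4).\tag{13}
$$

## V. RESULTS: The classical wave regime

### A. A single cutoff

For one cutoff, $e_0=k_c/\pi$ and $a=-2/(\pi k_c)$. The kinetic energy requires $f_c=\zeta(\frac32)/4=0.653$, whereas the fluctuations require $f_c=2/(\pi|\zeta(\frac12)|)=0.436$.

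By (11), $\delta_\varepsilon$ has slope $O(1)$ in $f_c$, while $\delta_{u_G}$ has slope $O(\lambda)$. Eq. (8) also shows that the interaction energy density is in error by only $O(\lambda^2)$. Minimizing (7) therefore gives

$$
{\rm opt}f_c=\tfrac14\zeta(\tfrac32)+O(\tau_d),\qquad
{\rm min}RMS=0.4856\,|D(\eta)|\sqrt{\tau_d}+O(\tau_d).\tag{14}
$$

The constant is $-\zeta(\frac12)-8/[\pi\zeta(\frac32)]$.

This derives, for every $\eta$, the constancy of the optimal cutoff seen numerically in Ref. [3]. From (4), $D\to3$ as $\eta\to0$, which recovers the ideal-gas estimate $1.46\sqrt{\tau_d}$.

For large $\eta$, (4) gives $D\simeq-3/(8\sqrt\eta)$. Hence $D$ has a zero, and the leading error vanishes along a line $\gamma\propto\tau_d^2$. This is a plausible origin of the bulge in the accuracy contours at $\tau_d\approx\gamma\approx0.03$, which Ref. [4] left unexplained. We have not located the zero.

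### B. Three bands

Eqs. (11)–(13) show which conditions to impose:

$$
\Delta e_0=\Delta a=\Delta e_1=\Delta b=0,\qquad y=\Delta b'=3b_q.\tag{15}
$$

Appendix B solves them exactly. The solution, with rounded edges, is

$$
P(k)=\begin{cases}1,&|k|<2/3,\\ 2,&0.85230<|k|<1.05875,\\ 1,&1.83253<|k|<2.39003,\\ 0,&\text{otherwise,}\end{cases}
\qquad g_c=g\,(1-0.24880\,g).\tag{16}
$$

In the middle band the mode energy is half its free value.

Under (15), Eq. (12) reduces to $\Delta F=-\Delta p_0+R$. The second density derivative removes the logarithm, so $\partial_n^2\Delta F=O(\lambda^7)$. Since $\partial_n^2F$ is of order $\lambda^3$,

$$
\delta_{u_G}=O(\lambda^4).\tag{17}
$$

The kinetic energy follows from (10), with $e_2=2.4573$ for this profile:

$$
\delta_\varepsilon\simeq\frac{(e_2-\frac12b_q)M+(e_2+b_q)G}{2e_0}=2.40\,M+2.28\,G.\tag{18}
$$

For the interaction energy, differentiate $F^{\rm cf}(g+yg^2)=F^{\rm q}(g)-\Delta p_0+R$ with respect to $g$. This gives

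$$
\delta_{g_2}=-2yg+O(\lambda^4\ln\lambda)\simeq0.498\,g.\tag{19}
$$

The interaction energy density is thus in error by $-yG$. The identity $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$ gives $-y/e_0=3/2\pi$, so that

$$
\delta_{\mathcal E_{\rm tot}}\simeq\delta_\varepsilon+\frac{3}{2\pi}G.\tag{20}
$$

Combining (17), (18) and (20) yields the main result. **At every $\eta$, the c-field (16) satisfies**

$$
\boxed{RMS=O(\tau_d^2),\qquad \delta_{g_2}=O(\tau_d^{3/2}).}\tag{21}
$$

For $\gamma=0$ the errors are given by closed formulas (Appendix B), which take these values:

| $\tau_d$ | $\delta_{u_G}$ | $\delta_\varepsilon$ | $RMS$, three bands | ${\rm min}RMS$, one cutoff [3] |
|---|---|---|---|---|
| 0.0081 | −0.10% | 0.10% | 0.14% | about 10% |
| 0.030 | −1.2% | 0.83% | 1.5% | about 20% |
| 0.076 | −4.7% | 2.8% | 5.5% | – |
| 0.126 | −8.6% | 4.9% | 9.9% | – |

In this limit, 10% accuracy extends to a temperature about 15 times higher than before.

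### C. Optimality

We call an order optimal in a class if no member of the class has $RMS$ of smaller order throughout any interval of $\eta$. The leading coefficients are analytic in $\eta$. If one vanishes on an interval, it vanishes identically and can be tested at $\eta\to0$.

By (11), any improvement on $\tau_d^{1/2}$ requires $\Delta e_0=\Delta a=0$. We assume this from now on.

**Mode sets and filters, $0\le P\le1$.** Here $P^2\le P$, so $e_1\le a=a_q$ and $\Delta e_1\le a_q/2<0$. Eq. (13) then implies, at leading order,

$$
|\delta_\varepsilon|\ \ge\ \frac{|\zeta(\frac12)|}{\zeta(\frac32)}\,|\mu-2gn|.\tag{22}
$$

The right side is of order $\lambda^2$ and is nonzero as $\eta\to0$. Equality holds when $P$ takes only the values 0 and 1. An example with $\Delta e_0=\Delta a=0$ keeps the modes $|k|<1$ and $2.440<|k|<3.077$. The optimal order is therefore $\tau_d$.

**Any profile with the bare coupling.** As $\eta\to0$, we have $\partial_n^2M\to5/n^6$ and $\partial_n^2G\to4g^2$. These two functions are linearly independent. By (12), $\delta_{u_G}=o(\lambda^3)$ is thus possible only if

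$$
\Delta b=0,\qquad y=\Delta b'.\tag{23}
$$

Every profile, however, obeys

$$
\Delta b'=\Delta b+3b_q .\tag{24}
$$

So (23) cannot hold with $y=0$. The optimal order is $\tau_d^{3/2}$, and the profile in (16) attains it.

**Any profile with a shifted coupling.** To improve on $\tau_d^{3/2}$, (23) and (24) force $\Delta b=0$ and $y=3b_q$. Eqs. (19) and (20) then hold whatever the rest of the profile is. The two energy errors differ by $3G/2\pi$, so one of them has at least half that size:

$$
RMS\ \ge\ \frac{3}{4\pi}\,g_2\Big(\frac{gn}{k_BT}\Big)^2\,[1-o(1)].\tag{25}
$$

Since $gn=2\pi\eta\tau_d$, the order $\tau_d^2$ is optimal.

The obstruction (24) has a simple origin. A classical mode responds to a potential and to pair creation through the same factor, its occupation squared. A quantum mode of occupation $n_k$ responds through $n_k(n_k+1)$ in the first case and through $(n_k+\frac12)/x_k$ in the second, and the second is always larger. Shifting the coupling removes the mismatch from the equation of state, but it reappears in $g_2$.

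## VI. Beyond the uniform gas

### A. Nonuniform density

The prescription (16) does not involve $n$. Within the local density approximation, one grid and one coupling therefore serve the whole degenerate part of a trapped cloud.

The estimates also extend to large $\eta$. Put $\sigma=n^{-2}+gn$, so that $|\mu|\lesssim\sigma$, $g\le\sigma^{3/2}$ and $\partial_n^2F\gtrsim\sigma/n$. The diagram counting in Appendix A then holds with $\lambda^2$ replaced by $\sigma$, and the logarithmic term obeys $g^2n\ln n\le\sigma^2$. Hence

$$
RMS=O(\sigma^2),\qquad \sigma=2\pi\tau_d+\frac{\gamma}{2\pi\tau_d}\ll1.\tag{26}
$$

When $gn$ is an appreciable fraction of $k_BT$, a retuned single cutoff may do as well as (16) or better. At $T=0$ no c-field can improve on the order $\sqrt\gamma$ found in Ref. [4]. Every classical ensemble has $g_2\ge1$, whereas the quantum value is $1-2\sqrt\gamma/\pi$ [12].

### B. Comparison to past results

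The methods of Refs. [6,7] give Bose-Einstein occupations in the ideal gas. A Gaussian field with those occupations has ${\rm var}N=\sum n_k^2$ instead of $\sum n_k(n_k+1)$. With the estimator (5), this means $\delta_{u_G}=-1/u_G\simeq-2\pi\tau_d$. At $\tau_d=0.03$ the error is about 10%, compared with 1.5% for (16).

Adding shot noise to the estimator repairs the ideal gas, but we know of no corresponding error law for the interacting crossover. Those methods do keep one advantage. They reproduce the momentum distribution at thermal wavenumbers, which neither (16) nor a single cutoff does.

The closest derivation to ours is that of Bastianello, Arzamasovs and Gangardt [8], who compute quantum corrections to the classical action and to each observable. Expansions within the separate regimes are collected in Ref. [13]. The new results here are the law (14), the ensemble (16) that needs no corrected observables, and the limits (22) and (25).

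### C. Relevance for dynamics

The weight (1) is invariant under the projected Gross-Pitaevskii equation with mode energies $\omega_k$ and coupling $g_c$. Existing plane-wave codes need only a new mask, a new kinetic multiplier and the shifted coupling. The largest wavenumber grows from 1.64 to 2.39. Our error estimates concern equilibrium, and we make no claim about damping rates.

## VII. Wrap-up

The $\sqrt{\tau_d}$ error of the standard c-field arises because one cutoff must meet two incompatible conditions. Three bands and a shifted coupling reduce it to order $\tau_d^2$ throughout the crossover from the degenerate gas to the thermal quasicondensate. No ensemble of the form (1) does better, because a classical field cannot reproduce both the density response and the pair response of the short-wavelength modes.

At nonzero $\gamma$ our results are asymptotic. Locating the new 10% contour in the full $(\gamma,\tau_d)$ plane would require ensemble calculations like those of Ref. [3].

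## Appendix A: Derivation of Eq. (8)

### 1. Soft and hard modes

Write the quantum partition function as a coherent-state functional integral. At $\mu=0$ its free propagator is $1/(x_k-2\pi il)$, with integer Matsubara index $l$. The c-field propagator is $P/x_k$.

Split the field as $\Psi=\phi+\chi$. The soft part $\phi$ contains the components with $l=0$ and $|k|<k_0/4$, and the hard part $\chi$ contains the rest. Two facts will be used:

- The Gaussian weight of $\phi$ is the same in both theories.
- The hard propagators are bounded, and they coincide for $l=0$, $|k|<k_0$.

Both remain true with the source $s$, which sends $x_k\to(1+s)x_k$ and $\omega_k\to\omega_k+sx_k$. We leave $s$ implicit.

We integrate over $\chi$ in powers of $\mu$ and $g$, and make no expansion in $\phi$. By the scaling in Sec. II B, $|\phi|^2=O(1/\lambda)$ and the power spectrum of $\phi$ is $O[1/(k^2+\lambda^2)]$. The part of $\phi$ with wavenumbers of order one thus has amplitude $O(1)$.

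### 2. Self-contractions

Let $h$ be the free hard density $\langle|\chi|^2\rangle$. It differs between the theories by $\Delta a$. Wick ordering with respect to $\chi$ gives

$$
-\mu|\Psi|^2+\tfrac g2|\Psi|^4=-(\mu h-gh^2)-\nu:\!|\Psi|^2\!:+\tfrac g2:\!|\Psi|^4\!:\,,\qquad \nu=\mu-2gh.\tag{A1}
$$

Choose $\mu_c=\mu+2g\Delta a$. Then $\nu$, and hence every vertex, is the same in both theories. The constants in (A1) contribute $\Delta a(\mu+g\Delta a)$ to the pressure difference.

The free hard determinants contribute $\Delta p_0$. Its derivative $-\partial_s\Delta p_0$ is the difference of the free kinetic energy densities, $\Delta e_0$.

### 3. Power counting

Consider a connected diagram with $v$ vertices, of which $V$ are quartic, and with $\ell$ loops. It has $2(V+1-\ell)$ soft legs. Its kernel is independent of $\lambda$. The kernel is also finite, because the hard propagators are bounded and self-contractions are the only ultraviolet-sensitive subdiagrams in 1d. Its contribution per unit length is therefore at most of order

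$$
|\nu|^{v-V}g^Vn^{V+1-\ell}=O(\lambda^{2v+\ell-1}).\tag{A2}
$$

The following list is exhaustive.

1. **One vertex.** This is the soft potential, common to both theories.
2. **Trees with $v\ge2$.** A hard line needs a leg with wavenumber of order one on each side of it. Two legs are then $O(1)$ instead of $O(\lambda^{-1/2})$, and the size drops to $O(\lambda^{2v})$. For $v=2$ the line has $l=0$ and $|k|<3k_0/4$, so the diagram is identical in the two theories. For $v\ge3$ it is $O(\lambda^6)$.
3. **Two vertices and one loop.** These are $O(\lambda^4)$ and are computed below.
4. **Two vertices and two loops.** This is proportional to $g^2|\phi|^2$ and is $O(\lambda^5)$.
5. **All others.** These are $O(\lambda^6)$ or smaller.

### 4. The one-loop terms

The interaction quadratic in $\chi$ is $-w|\chi|^2+\frac g2(\phi^{*2}\chi^2+{\rm c.c.})$, where $w=\nu-2g|\phi|^2$. Its second cumulant adds to $\ln Z$ the term

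$$
\frac12\int\!\frac{dq}{2\pi}\Big[\Pi(q)\,|w_q|^2+g^2\,\Pi'(q)\,|(\phi^2)_q|^2\Big].\tag{A3}
$$

In terms of the hard propagator $\mathcal G$,

$$
\Pi(q)=\sum_l\int\!\frac{dk}{2\pi}\,\mathcal G(k,l)\,\mathcal G(k+q,l),\qquad
\Pi'(q)=\sum_l\int\!\frac{dk}{2\pi}\,\mathcal G(k,l)\,\mathcal G(q-k,-l).
$$

Only $|q|<k_0/2$ occurs. The soft-hard boundary therefore drops out of the differences between the theories, and $\Delta\Pi(0)=\Delta b$, $\Delta\Pi'(0)=\Delta b'$.

On the classical side, both $b$ and $b'$ equal $\int\frac{dk}{2\pi}(P^2-1)/x_k^2$. On the quantum side, the sums over $l\ne0$ give, with $n_k=1/(e^{x_k}-1)$,

$$
a_q=\int\!\frac{dk}{2\pi}\Big[n_k-\frac1{x_k}\Big],\quad
b_q=\int\!\frac{dk}{2\pi}\Big[n_k(n_k+1)-\frac1{x_k^2}\Big],\quad
b_q'=\int\!\frac{dk}{2\pi}\Big[\frac{n_k+\frac12}{x_k}-\frac1{x_k^2}\Big].\tag{A4}
$$

To evaluate them, use $\int\frac{dk}{2\pi}=\frac1{\pi\sqrt2}\int_0^\infty x^{-1/2}dx$. The Mellin transform of $1/(e^x-1)$ is $\Gamma(t)\zeta(t)$. This continues to $0<t<1$ after subtracting $1/x$, and to $-1<t<0$ after subtracting $1/x-\frac12$.

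The values $t=\frac32,\ \frac12,\ -\frac12$ give the quantum $e_0$, $a_q$ and $b_q'$. Integration by parts gives $b_q=-b_q'/2$. The quantities (A4) all scale as $(1+s)^{-1/2}$. Together with $\omega_k\to\omega_k+sx_k$, this gives $e_1$ and Eq. (10).

It remains to justify setting $q=0$ in (A3). The differences $\Delta\Pi(q)-\Delta\Pi(0)$ and $\Delta\Pi'(q)-\Delta\Pi'(0)$ are $O(|q|)$ if $P$ has jumps, and $O(q^2)$ if it is smooth. The fluctuation spectra of $|\phi|^2$ and $\phi^2$ are $O[n/(q^2+\lambda^2)]$, with tails proportional to $n/q^2$. Integrating over $q$ gives an error $c\,g^2n\ln n+O(\lambda^5)$.

### 5. The free energy

Apart from constants, the two soft actions differ by a density of order $\lambda^4$. We expand in this difference. Its second cumulant is $O(\lambda^7)$, since the correlation length is $O(1/\lambda)$, and higher cumulants are smaller.

In the first cumulant, replacing $\nu$ by $\mu$ and the moments of $\phi$ by those of the full field costs $O(\lambda^5)$. Thus $\langle w^2\rangle\to M$ and $g^2\langle|\phi|^4\rangle\to G$, and

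$$
p^{\rm cf}(\mu+2g\Delta a)=p^{\rm q}(\mu)+\Delta p_0+\Delta a(\mu+g\Delta a)+\tfrac12\Delta b\,M+\tfrac12\Delta b'\,G-R.\tag{A5}
$$

Without the last three terms, the Legendre transform of (A5) is exactly the first three terms of (8). The last three enter with reversed sign, up to a second-order correction $O(\lambda^7)$. This gives (8).

Apart from logarithms, each term in $R$ is a power of $\lambda$ times a smooth function of $\eta$ and $s$. The derivatives in (6) may therefore be taken term by term.

## Appendix B: The three bands

Define

$$
K=\tfrac{\sqrt{2\pi}}4\,\zeta(\tfrac32)=1.637063,\qquad A=-\tfrac{\sqrt{2\pi}}4\,\zeta(\tfrac12)=0.915141 .
$$

With $u=1/k$, the four conditions on $P$ in (15) read

$$
\int\! P\,dk=K,\quad \int\!(1-P)\,du=A,\quad \int\!(1-P^2)\,du=\frac A2,\quad \int\!(1-P^2)\,u^2du=\frac K{8\pi}.\tag{B1}
$$

Take $P=1$ for $u>3/2$. Add a band with $P=2$ whose width in $u$ is $d_1$, and a band with $P=1$ whose width is $d_2$. The middle two conditions give $d_1=A/4$ and $d_2=3(1-A)/2$.

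Let $X_j$ be the product of the two edge values of $u$ for band $j$. The other two conditions become

$$
\frac{2d_1}{X_1}+\frac{d_2}{X_2}=K-\frac23,\qquad
4d_1\Big(X_1+\frac{d_1^2}3\Big)+d_2\Big(X_2+\frac{d_2^2}3\Big)=\frac98-\frac K{8\pi}.\tag{B2}
$$

Eliminating $X_1$ leaves a quadratic equation. Its smaller root is $X_2=0.228321$, with $X_1=1.108185$. The edges $u=\sqrt{X_j+d_j^2/4}\pm d_j/2$ give the disjoint bands in (16).

For $g=0$, put $\mu_c=-\kappa^2/2$. A band of height $P$ on $k_-<|k|<k_+$ contributes

$$
n_{\rm band}=\frac{2\sqrt P}{\pi\kappa}\Big[\arctan\frac{k}{\kappa\sqrt P}\Big]_{k_-}^{k_+},\qquad
e_{\rm band}=P\Big(\frac{k_+-k_-}{\pi}+\mu_c\,n_{\rm band}\Big),\tag{B3}
$$

and $nu_G=\partial n/\partial\mu_c$. The quantum values of $nu_G$, $n$ and $2e$ are ${\rm Li}_j(e^\mu)/\sqrt{2\pi}$ with $j=-\frac12,\frac12,\frac32$, respectively. The rows of the table in Sec. V B correspond to $\kappa=0.2,\ 0.35,\ 0.5,\ 0.6$, with $\mu$ chosen to match the density.

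## Appendix C: Check against the Yang-Yang equation

The shift $y$ and the lower bounds of orders $\tau_d^{3/2}$ and $\tau_d^2$ rest on the relation $b_q'=-2b_q$. It can be checked independently of Appendix A.

In bosonic form [5,14], the Yang-Yang equation is

$$
E=x_k-\mu+\big(1-e^{-g|\partial_k|}\big)Y,\qquad Y=-\ln(1-e^{-E}),\qquad p=\int Y .\tag{C1}
$$

In this appendix $\int$ means $\int dk/2\pi$. Let $n_k$, $n_0$ and $Y_0$ refer to the ideal gas at $\mu=-\kappa^2/2$, and put $E_1=|\partial_k|Y_0$. The coefficient of $g^2$ in the pressure is

$$
p_2=\tfrac12\,\partial_\mu\!\int n_kE_1^2+\tfrac12\int\partial_kn_k\,\partial_kY_0 .
$$

Since $\partial_kY_0=-kn_k$, the function $E_1$ is a Hilbert transform $H$ of $kn_k$, up to sign. Apply the identity

$$
\int(f_1\,Hf_2\,Hf_3+\text{cyclic})=\int f_1f_2f_3
$$

to the functions $n_k$, $kn_k$, $kn_k$, using $H(kn_k)=kHn_k-2n_0$. The result is $\int n_kE_1^2=\frac13\int k^2n_k^3+\frac43n_0^3$. Therefore

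$$
p_2=2n_0^2\,\partial_\mu n_0+\tfrac12\int(\partial_kn_k)^2,\qquad
\tfrac12\int(\partial_kn_k)^2=\frac1{4\kappa^5}-\frac1{12\kappa}+O(1).\tag{C2}
$$

The first term of $p_2$ is the second-order Hartree-Fock contribution. The second is the diagram with four lines joining two vertices.

In that diagram, two hard lines can be chosen in four antiparallel ways and two parallel ways. The soft-hard expansion thus predicts

$$
\frac1{4\kappa^5}+\frac{2b_q+b_q'}{\kappa^2}+O(\kappa^{-1}).
$$

The exact result (C2) has no $\kappa^{-2}$ term, which confirms $b_q'=-2b_q$. It also has no $\kappa^{-4}$ or $\kappa^{-3}$ term, as the power counting requires.
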